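\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setup}[thm]{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Ampleness of log canonical divisors]
{Ampleness of log canonical divisors and affine lines in the strata}
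\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a complex projective log canonical pair. We show that $K_X+\Delta$ is ample if and only if it is positive on every image of $\C^*$ in an open stratum and big on every minimal stratum. With the recent solution of Kobayashi's conjecture, this gives the ampleness conjecture of Lu and Zhang for all Brody hyperbolic log canonical pairs. The abundance theorem is used only for pairs that are not dlt. For a log smooth pair with one ample boundary component, the images of $\C^*$ alone detect ampleness. We also prove a logarithmic bend-and-break theorem, with the optimal constant, for pairs with arbitrary singularities. It yields a cone theorem in which affine lines are found in every stratum that carries a curve of the extremal ray.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the terms needed for our statements. Varieties are defined over $\C$, and curves are irreducible. A {\it pair} $(X,\Delta)$ consists of a normal projective variety $X$ and an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier. A {\it stratum} $W$ is either $X$ or a log canonical (lc) centre. Its {\it boundary} $\partial W$ is the union of the smaller strata contained in $W$ and of the points of $W$ where $(X,\Delta)$ is not lc. We call $W^\circ=W\setminus\partial W$ an {\it open stratum}, and say that $W$ is {\it compact} if $\partial W=\emptyset$. The compact strata of an lc pair are its minimal strata. A pair $(X,D)$ is {\it log smooth} if $X$ is smooth and $D$ is reduced with simple normal crossings.

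An {\it $\A^1$-curve} (resp.~a {\it $\C^*$-curve}) of a locally closed subset $U\subseteq X$ is the closure in $X$ of the image of a non-constant morphism $\A^1\to U$ (resp.~$\C^*\to U$). Thus every $\A^1$-curve is a $\C^*$-curve. The set $U$ is {\it Mori hyperbolic} if it has no $\A^1$-curve, and {\it Brody hyperbolic} if all holomorphic maps $\C\to U$ are constant. A pair is Mori or Brody hyperbolic when all its open strata are.

Lu and Zhang \cite{LZ} proved that $K_X+D$ is nef for a log smooth Mori hyperbolic pair (see also \cite{MP}), and proposed:

\begin{conjecture}\label{conj}
If $(X,D)$ is log smooth and Brody hyperbolic, then $K_X+D$ is ample.
\end{conjecture}

They proved it in dimension $n$ when $D$ has at least $n-2$ components, $n-3$ of which are ample. In that case a failure of ampleness is witnessed by a $\C^*$-curve, an elliptic curve or an abelian surface in an open stratum \cite[Theorem 1.3]{LZ}. The case $D=0$ is Kobayashi's conjecture. Both it and the abundance conjecture have recently been proved \cite{O1,O2}, and Conjecture \ref{conj} itself follows by inserting these two theorems in \cite[Theorem 3.4]{LZ}.

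For singular pairs, \cite[Theorems 3.5 and 3.6]{LZ} require divisorial log terminal (dlt) singularities, a Cartier boundary and, from dimension four on, either log smoothness or ample boundary components. The criteria of Svaldi \cite{Sv} and Fujino \cite[Theorem 1.11]{Fu2} assume that $K_X+\Delta$ is big on every stratum. Our main result needs none of these hypotheses.

\begin{theorem}\label{ThA}
Let $(X,\Delta)$ be an lc pair. Then $K_X+\Delta$ is ample if and only if
\begin{itemize}
\item[(1)] it has positive degree on every $\C^*$-curve of every open stratum, and
\item[(2)] it is big on every compact stratum.
\end{itemize}
Condition $(2)$ holds if the compact strata are Brody hyperbolic. In particular, $K_X+\Delta$ is ample for every Brody hyperbolic lc pair.
\end{theorem}

For dlt pairs the proof of the equivalence uses neither \cite{O1} nor \cite{O2}. For other lc pairs it uses \cite{O2}. The assertions on Brody hyperbolicity use \cite{O1} and its extension by Qin and Tian \cite{QT}.

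For log smooth pairs, condition (2) can be weakened. Part (1) below shows that for $n\ge4$ a single ample component suffices in \cite[Theorem 1.3]{LZ}, and that the elliptic curves and abelian surfaces can then be omitted.

\begin{theorem}\label{ThB}
Let $(X,D)$ be a log smooth pair.
\begin{itemize}
\item[(1)] Suppose that for each compact stratum $T$ there is a $\Q$-divisor $B\ge0$ supported in $D$ with $K_T+B_{|T}$ big; this holds if one component of $D$ is ample. Then $K_X+D$ is ample if and only if it has positive degree on every $\C^*$-curve of every open stratum.
\item[(2)] Suppose that $K_X+D$ is nef and that one open stratum $W^\circ$ is Brody hyperbolic. Then $K_X+D$ is big on every subvariety of $W$ that meets $W^\circ$.
\end{itemize}
\end{theorem}

We also sharpen the cone theorem \cite[Theorem 1.2]{LZ}. That theorem and its extensions \cite{Sv,Fu2,FH1} find an $\A^1$-curve in a stratum which is minimal among those containing a curve of the given ray. Jovinelly, Lehmann and Riedl \cite{JLR} obtained the optimal length $n+1$, for rational curves with no condition on how they meet the boundary.

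\begin{theorem}\label{ThC}
Let $(X,\Delta)$ be an lc pair and $R$ a $(K_X+\Delta)$-negative extremal ray of $\NE(X)$. Let $C$ be any curve with $[C]\in R$, and $W^\circ$ the open stratum containing its generic point. Then $C$ lies in a subvariety $Z\subseteq W$ whose general point lies on an $\A^1$-curve $\ell$ of $Z\cap W^\circ$ with
$$[\ell]\in R,\qquad 0<-\ell.(K_X+\Delta)\le\dim Z+1 .$$
\end{theorem}

Theorem \ref{ThC} follows from Theorem \ref{ThD}, a bend-and-break theorem for pairs with arbitrary singularities. Neither depends on \cite{O1} or \cite{O2}.

Two natural statements are not proved here. We do not produce a rational curve or an abelian variety on a compact stratum where Theorem \ref{ThA}(2) fails; this would include the existence of rational curves on Calabi--Yau manifolds. Nor do we remove the nefness assumption from Theorem \ref{ThB}(2).

The proof of Theorem \ref{ThA} looks for a ray on which $K_X+\Delta$ vanishes and the boundary is positive. Its contraction has one-dimensional fibres, as in \cite{LZ}, and we study them with the connectedness theorem on a model of the kind used in \cite{Sv}. For Theorem \ref{ThD} we create lc centres through the given curve, an idea applied to base loci in \cite{Ta,BBP}, until the adjoint divisor is no longer pseudo-effective.

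\section{Preliminary results}

We follow \cite{KM} for singularities of pairs and \cite{BZ} for generalized pairs.

\begin{setup}\label{strata}
We write $\Nklt(X,\Delta)$ and $\Nlc(X,\Delta)$ for the non-klt and the non-lc locus. Outside $\Nlc(X,\Delta)$, an intersection of lc centres is a union of lc centres \cite{Am,Fu1}. Hence the open strata partition $X\setminus\Nlc(X,\Delta)$, and a stratum which meets $W^\circ$ contains $W$. If the pair is dlt, then $W$ is normal and $\partial W$ is empty or of pure codimension one in $W$.
\end{setup}

We record the two recent theorems mentioned above. For the first, see also \cite{Iw} and \cite{LSWZ}.

\begin{theorem}[\cite{O1,QT}]\label{Kob}
A Brody hyperbolic smooth projective variety has ample canonical divisor. More generally, a resolution of any Brody hyperbolic projective variety has big canonical divisor.
\end{theorem}

The second sentence is a case of the theorem of \cite{QT} that pseudo-Kobayashi hyperbolic projective varieties are of general type. Indeed, by Brody's theorem the resolution is Kobayashi hyperbolic modulo its exceptional locus.

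\begin{theorem}[\cite{O2}]\label{Ab}
If $(X,\Delta)$ is an lc pair and $K_X+\Delta$ is nef, then $K_X+\Delta$ is semi-ample.
\end{theorem}

Our inductions rest on the following form of adjunction; see \cite[Theorem 1.9 and \S7]{Fu2} and \cite{FH2}.

\begin{lemma}\label{adj}
Let $W$ be a stratum of a pair $(X,\Delta)$ and $\nu:Y\to W$ its normalization. Put $N=\nu^{-1}(\partial W)$ and $L_Y=\nu^*(K_X+\Delta)$. There are a projective resolution $p:Y'\to Y$, a $\Q$-divisor $B'$ with simple normal crossing support and a nef $\Q$-divisor $M'$ such that
$$K_{Y'}+B'+M'\sim_\Q p^*L_Y,\qquad p_*B'\ge0,\qquad p(\Supp B'^{\,\ge1})=N .$$
If $(X,\Delta)$ is lc, the coefficients of $B'$ are at most $1$.
\end{lemma}

\begin{lemma}\label{pert}
Keep the notation of Lemma $\ref{adj}$.
\begin{itemize}
\item[(1)] For every ample $\Q$-divisor $A$ on $Y$ there is a pair $(Y,\Theta)$ with $\Nklt(Y,\Theta)=N$ and $K_Y+\Theta\sim_\Q L_Y+A$.
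\item[(2)] If $L_Y$ is big, there are an ample $\Q$-divisor $A$, a rational $\delta>0$ and a pair $(Y,\Theta)$ with $\Nklt(Y,\Theta)=N$ and $K_Y+\Theta\sim_\Q(1+\delta)L_Y-\delta A$.
\end{itemize}
\end{lemma}

\begin{proof}
For (2), write $L_Y\sim_\Q 2A+E$ with $A$ ample and $E\ge0$. For small $\delta>0$, the sub-pair $(Y',B'+\delta p^*E)$ is sub-klt over $Y\setminus N$. The divisor $M'+\delta p^*A$ is nef and big. So it is $\Q$-linearly equivalent to some $G\ge0$ with $(Y',B'+\delta p^*E+G)$ still sub-klt over $Y\setminus N$. This sub-pair is the crepant pull-back of $(Y,\Theta)$, where $\Theta=p_*(B'+\delta p^*E+G)$, and (2) follows. For (1), argue in the same way with $E=0$ and $G\sim_\Q M'+p^*A$.
\end{proof}

The next lemma is part of Fujino's cone theorem \cite[Theorem 1.5]{Fu2}.

\begin{lemma}\label{cone}
Let $(Y,\Theta)$ be a pair and $N=\Nklt(Y,\Theta)$. A $(K_Y+\Theta)$-negative extremal ray of $\NE(Y)$ which is not in the image of $\NE(N)$ is spanned by an $\A^1$-curve of $Y\setminus N$.
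\end{lemma}

The existence of the curves in the next proposition follows from \cite{BDPP} and the theorem of Chen and Tseng \cite{CT}, who proved the log bend-and-break conjecture of Keel and McKernan \cite[Conjecture 1.11]{KMc}. We need the constant $n+1$, and give an independent proof in the Appendix.

\begin{proposition}\label{cover}
Let $(X,D)$ be log smooth of dimension $n$, and $A$ an ample $\Q$-divisor such that $K_X+D+A$ is not pseudo-effective. Then a general point of $X$ lies on an $\A^1$-curve $\ell$ of $X\setminus D$ with $\ell.A\le n+1$.
\end{proposition}

\section{Main results for singular pairs}\label{statement}

Each statement in this section concerns a single open stratum. In the first two, the pair need not be lc, and nothing is assumed about the other strata or about the non-lc locus.

\begin{theorem}\label{ThD}
Let $(X,\Delta)$ be a pair and $H$ an ample Cartier divisor. Let $C\not\subseteq\Nlc(X,\Delta)$ be a curve with $C.(K_X+\Delta)<0$, and $W^\circ$ the open stratum containing its generic point. Then $C$ lies in a subvariety $Z\subseteq W$ whose general point lies on an $\A^1$-curve $\ell$ of $Z\cap W^\circ$ with
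$$\ell.H\le(\dim Z+1)\,\frac{C.H}{-C.(K_X+\Delta)} .$$
\end{theorem}

\begin{corollary}\label{CorE}
Let $W$ be a stratum of a pair $(X,\Delta)$ such that $W^\circ$ is Mori hyperbolic.
\begin{itemize}
\item[(1)] We have $C.(K_X+\Delta)\ge0$ for every curve $C\subseteq W$ meeting $W^\circ$.
\item[(2)] If $K_X+\Delta$ is big on $W$, there is an ample $\Q$-divisor $H$ on $X$ with $C.(K_X+\Delta)\ge C.H$ for all these curves. In particular, $K_X+\Delta$ is big on every subvariety of $W$ meeting $W^\circ$.
\end{itemize}
\end{corollary}

The following is the inductive step for Theorem \ref{ThA}.

\begin{theorem}\label{ThF}
Let $(X,\Delta)$ be an lc pair with $K_X+\Delta$ nef, and $W$ a stratum such that $K_X+\Delta$ is ample on $\partial W$ but not on $W$. Suppose that $\partial W\ne\emptyset$, or that $K_X+\Delta$ is big on $W$. Then $W^\circ$ has a $\C^*$-curve $\ell$ with $\ell.(K_X+\Delta)=0$.
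\end{theorem}

\begin{remark}
The constant in Theorem \ref{ThD} is attained on $\PP^n$. By specialization, every point of $C$ lies on a rational curve satisfying the same bound. This consequence is in \cite{JLR} for $\Delta=0$ and $C$ in the smooth locus, and in \cite{LSWZ} for $C\not\subseteq\Sing X\cup\Supp\Delta$, with $\dim X$ in place of $\dim Z$. The specialized curve may meet $\partial W$ more than once. So, unlike the log smooth statement \cite[Conjecture 1.11]{KMc}, Theorem \ref{ThD} does not assert that the $\A^1$-curves meet $C$.

Neither condition of Theorem \ref{ThA} can be dropped, as $(\PP^1,0+\infty)$ and abelian varieties show. The first example also shows that $\A^1$-curves do not suffice in (1).
\end{remark}

\section{Proofs of the theorems}

Throughout this section $L=K_X+\Delta$, or $L=K_X+D$ in the log smooth case.

\begin{setup}
{\it Proof of Theorem \ref{ThD}.}
Put $\tau=-C.L/C.H$. Fix a rational $t\in(0,\tau)$ so close to $\tau$ that $\lfloor j/t\rfloor=\lfloor j/\tau\rfloor$ for $1\le j\le\dim X+1$. Consider a pair $(Y,\Theta)$, a finite morphism $\rho:Y\to W$ and a curve $C_Y\subseteq Y$ mapping onto $C$. Call these data {\it admissible} if
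$$\rho^{-1}(\partial W)\subseteq\Nklt(Y,\Theta),\quad C_Y\not\subseteq\Nklt(Y,\Theta),\quad C_Y.(K_Y+\Theta+t\rho^*H)<0 .$$
Lemma \ref{pert}(1), with $A$ small, gives admissible data on the normalization of $W$. Choose admissible data with $m=\dim Y$ minimal.

We claim that $P=K_Y+\Theta+t\rho^*H$ is not pseudo-effective. Otherwise, for a small rational $\varepsilon>0$, there is an effective $E\sim_\Q P+\varepsilon\rho^*H$ with $C_Y.E<0$. Then $C_Y\subseteq\Supp E$. Let $c>0$ be the lc threshold of $E$ with respect to $(Y,\Theta)$ at the generic point of $C_Y$. That point lies in an open stratum $V^\circ$ of $(Y,\Theta+cE)$, and $V\ne Y$.

The set $V^\circ$ is disjoint from $\Nklt(Y,\Theta)$. Indeed, a non-klt centre of $(Y,\Theta)$ meeting $V^\circ$ would be an lc centre of $(Y,\Theta+cE)$. By \S\ref{strata} it would contain $V$, and hence $C_Y$.

Let $Y_1$ be the normalization of $V$ and $C_1\subseteq Y_1$ a curve over $C_Y$. Apply Lemma \ref{pert}(1) to the stratum $V$ of $(Y,\Theta+cE)$. Since $C_Y.(P+cE)<0$, for small $A$ we obtain admissible data on $Y_1$. This contradicts the minimality of $m$ and proves the claim.

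Take a log resolution $\mu:\widetilde Y\to Y$ on which the inverse image of $\Nklt(Y,\Theta)$ is a divisor. Let $\widetilde D$ be the reduced sum of the exceptional divisors and the strict transforms of the components of $\Theta^{\ge1}$. It contains $\mu^{-1}\Nklt(Y,\Theta)$. We have
$$K_{\widetilde Y}+\widetilde D+t\mu^*\rho^*H\le\mu^*P+F$$
for some exceptional $F\ge0$. So the left side is not pseudo-effective, even after adding a small ample $\Q$-divisor. By Proposition \ref{cover}, a general point of $\widetilde Y$ lies on an $\A^1$-curve $\widetilde\ell$ of $\widetilde Y\setminus\widetilde D$ with $t\,\widetilde\ell.\mu^*\rho^*H\le m+1$.

Put $Z=\rho(Y)$, so that $C\subseteq Z$ and $\dim Z=m$. The image $\ell$ of $\widetilde\ell$ is an $\A^1$-curve of $Z\cap W^\circ$, and $\ell.H\le\lfloor(m+1)/t\rfloor\le(m+1)/\tau$. \qed
\end{setup}

\begin{setup}
{\it Proof of Theorem \ref{ThC}.}
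Choose $m>0$ with $mL$ Cartier. The ray $R$ can be contracted \cite[Theorem 1.1]{Fu1}. Let $G$ be the pull-back of a Cartier divisor on the target which is so ample that $G-mL$ is ample. Fix an integer $k>m(\dim X+1)$ and apply Theorem \ref{ThD} with $H=(G-mL)+kG$. Since $C.H=-mC.L$, the resulting curves satisfy
$$k\,\ell.G\le\ell.H\le m(\dim Z+1)<k .$$
Hence $\ell.G=0$, that is, $[\ell]\in R$. Then $-m\,\ell.L=\ell.H\le m(\dim Z+1)$. \qed
\end{setup}

\begin{setup}
{\it Proof of Corollary \ref{CorE}.}
Part (1) is immediate from Theorem \ref{ThD}. For (2), take $(Y,\Theta)$ as in Lemma \ref{pert}(2). Its open stratum $Y\setminus N$ is finite over $W^\circ$, so it is Mori hyperbolic. By (1), $(1+\delta)L_Y-\delta A$ is non-negative on every curve meeting $Y\setminus N$. So any sufficiently small ample $H$ has the required property. If a subvariety $V\subseteq W$ meets $W^\circ$, then $(L-H)_{|V}$ is non-negative on covering families of curves. It is therefore pseudo-effective \cite[Theorem 0.2]{BDPP}, and $L_{|V}$ is big. \qed
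\end{setup}

\begin{setup}
{\it Proof of Theorem \ref{ThF}.}
We use the notation of Lemma \ref{adj} and put $d=\dim Y$. The divisor $L_Y$ is nef, not ample, and ample on $N$. It is enough to find an $L_Y$-trivial $\C^*$-curve of $Y\setminus N$.

\medskip
Case (I): $L_Y$ is big. By Kleiman's criterion there is an extremal ray $R$ of $\NE(Y)$ with $R.L_Y=0$. It is not in the image of $\NE(N)$. It is $(K_Y+\Theta)$-negative for the pair of Lemma \ref{pert}(2). Lemma \ref{cone} gives the curve.

\medskip
Case (II): $L_Y$ is not big. Then $N\ne\emptyset$. We first change the model. The data $B',M'$ make $Y$ a generalized lc pair. Take a crepant $\Q$-factorial generalized dlt model $\pi:Y_1\to Y$, with boundary $B$ and nef part $M$ \cite[Lemma 4.5]{BZ}, and put $S=\lfloor B\rfloor$. Then $(Y_1,(B-S)+M)$ is generalized klt. Replace $Y_1$ by a minimal model of this generalized pair over $Y$, which exists because $\pi$ is birational \cite[Lemma 4.4]{BZ}. Each step is crepant for $K_{Y_1}+B+M\sim_\Q L_1:=\pi^*L_Y$.

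On the new $\Q$-factorial model, $(Y_1,(B-S)+M)$ is still generalized klt and $-S$ is $\pi$-nef. The non-klt locus of $(Y_1,B+M)$ is thus $S$, and $\pi(S)=N$. By \cite[Lemma 3.39]{KM}, $\pi^{-1}(N)=S$ as sets. We may assume that $Y'$ dominates $Y_1$.

We claim that there is a class $\gamma\in\NE(Y_1)$ with
$$(*)\qquad \gamma.L_1=0,\qquad\gamma.S>0 .$$
Suppose first that $(X,\Delta)$ is dlt. Then $N$ contains a prime divisor of $Y$, on which $L_Y$ is ample. So $\gamma=L_1^{d-1}$ satisfies $(*)$.

In general $L_Y$ is semi-ample by Theorem \ref{Ab}. It defines a morphism $Y\to T$ whose fibres are connected and of positive dimension. No fibre is contained in $N$, because $L_Y$ is ample on $N$. Hence a fibre of $Y_1\to T$ that meets $S$ is connected and not contained in $S$. It therefore contains a curve that meets $S$ and is not contained in $S$. The class of this curve satisfies $(*)$, and the claim is proved.

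Since $L_1$ is nef, $(*)$ gives an extremal ray $R$ of $\NE(Y_1)$ with $R.L_1=0$ and $R.S>0$. As in Lemma \ref{pert}(1), for a small ample $A$ there is a klt pair $(Y_1,\Theta)$ with $K_{Y_1}+\Theta\sim_\Q L_1-S+A$. This divisor is negative on $R$. Let $\psi:Y_1\to V$ be the contraction of $R$.

A curve with class in $R$ is not contracted by $\pi$, as $-S$ is $\pi$-nef. Its image in $Y$ is $L_Y$-trivial, and so does not lie in $N$. Hence $\psi$ is finite on $S$. Since $S$ is $\psi$-ample, all fibres of $\psi$ have dimension at most one. It remains to find a curve $\ell\cong\PP^1$ contracted by $\psi$ and meeting $S$ in at most two points.

Suppose that $\dim V=d-1$. A general fibre $\ell$ is smooth, and $Y'\to Y_1$ is an isomorphism near it. So
$$0=\ell.L_1=\deg K_\ell+\ell.B+\ell.M'\ge\deg K_\ell+\ell.S .$$
As $\ell.S>0$, we get $\ell\cong\PP^1$ and $\ell.S\le2$.

Suppose that $\psi$ is birational, and let $\ell$ be any contracted curve. The Kawamata--Viehweg theorem gives $R^1\psi_*\OO_{Y_1}=0$. As the fibres have dimension at most one, $H^1(\ell,\OO_\ell)=0$, so $\ell\cong\PP^1$. Over $V$, the divisor $-(K_{Y'}+B')$ is numerically equivalent to the nef divisor $M'$, and the push-forward of $B'$ to $V$ is effective. By the connectedness theorem \cite[Theorem 5.48]{KM}, the intersection of $\Supp B'^{\,\ge1}$ with a fibre of $Y'\to V$ is connected. Its image in $Y_1$ is the intersection of $S$ with a fibre of $\psi$, which is finite. Therefore $\ell$ meets $S$ in a single point. \qed
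\end{setup}

\begin{setup}
{\it Proof of Theorem \ref{ThA}.}
The conditions are clearly necessary. Assume both. By (1), the cone theorem and Theorem \ref{ThC}, $L$ is nef. If $L$ is not ample, take a stratum $W$ of least dimension on which it is not ample. Then $L$ is ample on every component of $\partial W$, hence on $\partial W$. By (2), Theorem \ref{ThF} applies to $W$, and its conclusion contradicts (1).

Next let $W$ be a Brody hyperbolic compact stratum. In the notation of Lemma \ref{adj}, $K_{Y'}$ is big by Theorem \ref{Kob}. So $K_{Y'}+B'^{\,>0}+M'$ is big. This divisor is $\Q$-linearly equivalent to $p^*L_Y$ plus an effective exceptional divisor, so $L_Y$ is big. Finally, a $\C^*$-curve gives an entire curve through the exponential map. Hence (1) holds vacuously for a Brody hyperbolic pair. \qed
\end{setup}

For Theorem \ref{ThB} we make the contact points of a rational curve collide, by a deformation argument in the spirit of \cite[\S5]{KMc}.

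\begin{lemma}\label{collide}
Let $(X,D)$ be log smooth with $L$ nef, and let $W$ be a stratum. If $y\in W^\circ$ lies on an $L$-trivial rational curve of $W$, then $y$ lies on an $L$-trivial $\C^*$-curve of $W^\circ$.
\end{lemma}

\begin{proof}
By adjunction we may assume that $W=X\subseteq\PP^r$. Among the non-constant $L$-trivial maps $f:\PP^1\to X$ with $f(0)=y$, choose one of least degree $d$, and then one with $k=\#f^{-1}(D)$ least. Suppose that $k\ge3$. After a change of coordinate,
$$f^*D=\sum_{j<k}m_j[1/u_j]+m_k[\infty],\qquad u_j\in\C^* .$$
Let $f$ and the $u_j$ vary, keeping this equation, the $m_j$ and the condition $f(0)=y$. The equation imposes at most $\deg f^*D$ conditions. So a component $M$ of the resulting space through our point has dimension at least
$$-\deg f^*K_X+(k-1)-\deg f^*D=k-1\ge2 .$$

Fix a vector $\hat y$ over $y$. Each map in $M$ is given by a unique polynomial $\varphi(w)=\hat y+a_1w+\dots+a_dw^d$. Let $\overline M$ be the closure of $M$ in the affine space of the $(a_i,u_j)$. It is invariant under $(a_i,u_j)\mapsto(\lambda^ia_i,\lambda u_j)$, so it contains the origin. Hence it contains a non-zero point with $u_1=0$. Let $\varphi_0$ be the polynomial at this point.

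Choose a form $h$ vanishing on $D$ with $h(\hat y)=1$. On $\overline M$, each $u_j$ is a root of the monic polynomial $u^{d\deg h}h(\varphi(1/u))$. If all $a_i$ vanished, so would all $u_j$. Thus $\varphi_0$ is not a constant polynomial.

Approach $\varphi_0$ along a curve in $M$. The limit cycle is connected, has degree $d$, contains $y$, and consists of $L$-trivial rational curves. By the minimality of $d$ it is a single reduced curve. View $\varphi_0$ as a tuple of binary forms of degree $d$. Each of its base points contributes a curve to the limit cycle. So if there is a base point, there is only one, and elsewhere $\varphi_0$ is the constant map to $y$. All maps in $M$ send $\infty$ into $D$, so that base point is $\infty$. But then $\varphi_0$ is a constant polynomial, which was excluded.

Therefore $\varphi_0$ has no base point. It defines an $L$-trivial map of degree $d$ through $y$, and the inverse image of $D$ lies in $\{\infty,1/u_2,\dots,1/u_{k-1}\}$. This contradicts the choice of $k$.
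\end{proof}

\begin{setup}
{\it Proof of Theorem \ref{ThB}.}
(1) Suppose that $L$ is positive on the $\C^*$-curves of the open strata. As before, $L$ is nef. By Theorem \ref{ThA} it is enough to show that $L_{|T}=K_T$ is big for each compact stratum $T$. Otherwise its numerical dimension $e$ is less than $m=\dim T$. For $H$ ample, put $\gamma=L^e.H^{m-e-1}.T\in\NE(X)$. Then $\gamma.L=0$, while $\gamma.(L+B)>0$ because $(L+B)_{|T}$ is big.

So some extremal ray $R$ has $R.L=0$ and $R.B>0$. By the cone theorem for the lc pair $(X,D-\varepsilon B)$, this ray is spanned by a rational curve. Lemma \ref{collide}, applied at a general point of that curve, gives an $L$-trivial $\C^*$-curve of an open stratum. This is a contradiction.

(2) By Corollary \ref{CorE} it is enough to show that $L_{|W}$ is big. If not, Theorem \ref{Ab} gives a fibration of $W$ whose general fibre $F$ is smooth, of positive dimension, and satisfies $K_F+(\partial W)_{|F}=L_{|F}\sim_\Q0$. If $F$ misses $\partial W$, it contains an entire curve by Theorem \ref{Kob}. If $F$ meets $\partial W$, it is uniruled \cite{MM}, and Lemma \ref{collide} gives a $\C^*$-curve of $W^\circ$. Both cases contradict the hypothesis. \qed
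\end{setup}

\section{Appendix: Proof of Proposition \ref{cover}}

We deform a curve in positive characteristic with its intersection with $D$ fixed, as in \cite{KMc,MP}, and break it at many points at once, as in \cite{JLR}. The resulting rational curves may meet $D$ several times. However, near all but one of these points they are limits of discs in $X\setminus D$. We record this in a scheme of finite type, modelled on Drinfeld's description of arc spaces \cite{Dr}. Over $\C$ we then glue the discs in, much as sprays are glued in Oka theory \cite{Fo}.

\begin{setup}
Write $A=aH$ with $H$ very ample, and put $d=\lfloor(n+1)/a\rfloor$. Embed $X\subseteq\PP^r$ by $H$, and let $\hat X\subseteq\A^{r+1}$ be the affine cone. Let $\Omega\subset\A^{r+1}$ be the set of non-zero vectors which do not lie over $D$.

Choose forms $g_1,\dots,g_{r-n}$ vanishing on $X$ such that a maximal minor $\delta$ of their Jacobian matrix does not vanish on all of $\hat X$. Let $\pi:\A^{r+1}\to\A^{n+1}$ be the projection to the variables not differentiated in $\delta$. Near a point of $\hat X$ with $\delta\ne0$, the $g_j$ define $\hat X$, and $\pi_{|\hat X}$ is \'etale. Fix a form $h$ of positive degree which is divisible by $\delta$ and vanishes on $D$ but not on $X$.

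For $0\le e\le d\deg h$, let $\TT_e$ be the scheme of all $(\Phi,q)$, where $\Phi$ is an $(r+1)$-tuple of polynomials in $w$ of degree at most $d+3e$, $q$ is a monic polynomial of degree $e$, and
$$q\mid h(\Phi),\qquad q^3\mid g_j(\Phi)\quad\text{for all }j .$$
Let $\TT$ be the disjoint union of the $\TT_e$. Let $\TT^\circ\subseteq\TT$ be the open set where $\Phi(\alpha)\in\Omega$ for every root $\alpha$ of $q$. Finally, let $\BB$ be the constructible set of points in the closure of $\TT^\circ$ for which
$$\Phi(\A^1)\subseteq\hat X,\qquad 1\le\deg\Phi\le d,\qquad h(\Phi(0))\ne0,$$
and $h(\Phi)$ is a constant multiple of $q$. All these sets are invariant under multiplication of $\Phi$ by a non-zero scalar.
\end{setup}

\begin{lemma}\label{dom}
The map $\BB\to\hat X$, $(\Phi,q)\mapsto\Phi(0)$, has dense image.
\end{lemma}

\begin{proof}
Otherwise the image lies in the zero set of a form $h'$ which does not vanish on $X$. By \cite[Theorem 0.2]{BDPP} there is a map $f:C\to X$ from a smooth projective curve, of genus $g$ say, with image not in $\{hh'=0\}$ and with
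$$\kappa:=-\deg f^*(K_X+D)>a\deg f^*H .$$
Spread out all the data over a finitely generated subring of $\C$, and define $\TT$, $\TT^\circ$, the closure of $\TT^\circ$ and $\BB$ over this ring. The constructible set $\BB\cap\{h'(\Phi(0))\ne0\}$ has empty generic fibre, so after localizing it is empty. We shall produce a point of it over the algebraic closure $k$ of a finite residue field.

\medskip
{\it Breaking.} Compose the reduction of $f$ with a Frobenius morphism of large degree $Q$. Call the result $f_Q:C\to X$; the genus is still $g$. Put $\mathcal L=f_Q^*\OO(1)$ and $b=\lfloor Q\kappa/(n+1)\rfloor-g$. Choose distinct points $z_1,\dots,z_b\in C$ whose images lie outside $\{hh'=0\}$, and vectors $y_i$ over these images.

The space of maps $f':C\to X$ has dimension at least $-\deg f_Q^*K_X+n(1-g)$ at $f_Q$. The requirements
$$f'^*D=f_Q^*D,\qquad f'^*\OO(1)\cong\mathcal L,\qquad f'(z_i)=f_Q(z_i)\ \ (1\le i\le b)$$
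impose at most $\deg f_Q^*D+g+nb$ conditions. So the tuples of sections defining such maps contain a locally closed subvariety $M\subseteq\PP(H^0(C,\mathcal L)^{r+1})$ of dimension at least $b$.

On the linear span of $M$ we have $\varphi(z_i)=\lambda_i(\varphi)y_i$, with linear forms $\lambda_i$. These $b$ forms have a common zero on the closure of $M$. Hence there is a tuple $\varphi$ over $\OO=k[[t]]$ whose generic member lies in $M$, and whose special member is non-zero but vanishes at every $z_i$. At some $z_i$ its order of vanishing $m$ is at most $Q\deg f^*H/b$. As $Q$ grows, this bound tends to $(n+1)\deg f^*H/\kappa<(n+1)/a$. So we may assume that $1\le m\le d$.

\medskip
{\it Rescaling.} In a local coordinate $z$ at this point, write $\varphi=\sum c_jz^j$ with $c_j\in\OO^{r+1}$. Let $v$ denote the $t$-adic order. Then $c_0=\lambda y_i$ with $0<v(\lambda)<\infty$, and $v(c_m)=0$. Put
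$$\rho=\max_{j\ge1}\frac{v(\lambda)-v(c_j)}{j}\ \ge\ \frac{v(\lambda)}{m}>0 .$$
After extracting a root of $t$ we may assume that $\rho$ is an integer. The series $\widetilde\varphi(w)=\lambda^{-1}\varphi(t^\rho w)$ lies in $\OO\langle w\rangle^{r+1}$, where $\OO\langle w\rangle$ is the ring of power series whose coefficients tend to zero. Its reduction $\overline\varphi$ modulo $t$ is a polynomial map to $\hat X$, with $\overline\varphi(0)=y_i$ and $1\le\deg\overline\varphi\le m$.

By Weierstrass preparation, $h(\widetilde\varphi)$ is a unit times a monic polynomial $q\in\OO[w]$ of degree $e=\deg h(\overline\varphi)$. Write $\widetilde\varphi=\overline\varphi+t\varphi_1$, and define $\Phi$ by replacing $\varphi_1$ with its remainder modulo $q^3$. Then $(\Phi,q)\in\TT_e(\OO)$.

Let $\alpha$ be a root of $q$. Then $z=t^\rho\alpha$ is a point of $C$, over an extension of $k((t))$, that specializes to $z_i$. So it is not on the fixed divisor $f_Q^*D$. The generic member of $\varphi$ has no base point, and therefore $\Phi(\alpha)=\lambda^{-1}\varphi(t^\rho\alpha)\in\Omega$. Thus the generic point of $(\Phi,q)$ lies in $\TT^\circ$. Its special point $(\overline\varphi,\overline q)$ then lies in $\BB$, and $h'(\overline\varphi(0))\ne0$. This is the desired contradiction.
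\end{proof}

\begin{setup}
We return to $\C$ and complete the proof. By Lemma \ref{dom} there is a locally closed subvariety $S\subseteq\BB$ which dominates $\hat X$ and on which $\deg\Phi$ is a constant $d'$.

Take an irreducible component of the closure of $\TT^\circ\times\C^*$ in $\TT\times\A^1$ that contains $S\times\{0\}$. Resolve it so that the inverse images of $\overline S\times\{0\}$ and of the complement of $\TT^\circ\times\C^*$ are simple normal crossing divisors. Some component of the first divisor dominates $\overline S$. Local coordinates $(s,t)\in\C^l\times\C$ at a general point of this component give a holomorphic family $(\Phi_{s,t},q_{s,t})$ in $\TT$ with the following properties:
\begin{itemize}
\item it lies in $S$ for $t=0$, and in $\TT^\circ$ for $t\ne0$;
\item the map $s\mapsto\Phi_{s,0}(0)$ is a submersion to $\hat X$.
\end{itemize}

\medskip
{\it Discs avoiding $D$.} Let $\alpha$ be a root of $q_{0,0}$. We work with germs of holomorphic functions of $(s,t,w)$ at $(0,0,\alpha)$. Here $h(\Phi)$ is $q$ times a unit, so $\delta(\Phi)$ divides $q$. Also $g_j(\Phi)$ is divisible by $tq^3$, since it vanishes for $t=0$. Thus $g_j(\Phi)\in\delta(\Phi)^2\mathfrak a$ for the proper ideal $\mathfrak a=(tq)$. Under this condition, Tougeron's implicit function theorem (see \cite{Ar}) gives a germ $\Psi$ with
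$$g_j(\Psi)=0\ \text{ for all }j,\qquad\Psi\equiv\Phi\pmod{tq}.$$
Near a point $(0,0,w)$ with $w\ne\alpha$, the map $\Psi$ takes values in $\hat X$, because $\delta\ne0$ there. By analytic continuation it does so everywhere. Moreover $h(\Psi)$ is $q$ times a unit.

For $t\ne0$ the values of $\Psi$ lie in $\Omega$. Indeed, where $q\ne0$ we have $h(\Psi)\ne0$, and where $q=0$ we have $\Psi=\Phi\in\Omega$.

\medskip
{\it Gluing.} The matrix $J(w)=\partial_s\,\pi\Phi_{s,0}(w)_{|s=0}$ is polynomial in $w$ and surjective at $w=0$. So it is surjective for all but finitely many $w$. Around the roots of $q_{0,0}$ choose small disjoint closed discs, not containing $0$, on which $\Psi$ is defined for small $(s,t)$ and on whose boundaries $J$ is surjective. Let $\Sigma$ be the union of the boundary circles.

We use maps to $\C^l$ of H\"older class $C^{1/2}$ which are holomorphic in the interior of their domain. Let $E_+$ be the Banach space of such maps on the union of the discs. Let $E_-$ be the space of such maps on the closure of its complement in $\PP^1$ that vanish at $0$. For $(v_+,v_-)\in E_+\times E_-$ consider the equation
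$$(**)\qquad\pi\Psi_{v_+(w),\,t}(w)-\pi\Phi_{s+v_-(w),\,0}(w)=0\qquad(w\in\Sigma).$$
The left side is a holomorphic function of $(s,t,v_+,v_-)$ near the origin, with values in $C^{1/2}(\Sigma,\C^{n+1})$, and it vanishes at the origin. Its differential in $(v_+,v_-)$ there is $J\cdot(v_+-v_-)$. This has a bounded right inverse: $J$ has a smooth right inverse on $\Sigma$, and the Cauchy integral splits every $C^{1/2}$ map on $\Sigma$ as $v_+-v_-$. By the implicit function theorem, $(**)$ has a small solution for all small $(s,t)$. Fix a small $t\ne0$.

Since $\pi_{|\hat X}$ is \'etale along $\Phi_{0,0}(\Sigma)$, equation $(**)$ holds with $\pi$ omitted. Define $F(w)=\Psi_{v_+(w),t}(w)$ on the discs and $F(w)=\Phi_{s+v_-(w),0}(w)$ outside them. (If $q_{0,0}$ has no root, take $F=\Phi_{s,0}$.) Then $F$ is entire. Its values lie in $\hat X\cap\Omega$: on the discs by the previous step, and outside them because all roots of $q_{s,0}$ lie in the discs when $s$ is small.

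As $w\to\infty$, $F(w)/w^{d'}$ has a non-zero limit. So $F$ is a polynomial map of degree $d'$ without zeros. It defines an $\A^1$-curve $\ell$ of $X\setminus D$, since $d'\ge1$, and $\ell.A\le ad\le n+1$.

Finally, $F(0)=\Phi_{s,0}(0)$ fills an open subset of $\hat X$ as $s$ varies. The set of points lying on such curves is constructible, and therefore contains a Zariski open subset of $X$. This proves Proposition \ref{cover}. \qed
\end{setup}

\begin{thebibliography}{99}

\bibitem{Am}
F.~Ambro, Quasi-log varieties, Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem{Ar}
M.~Artin, On the solutions of analytic equations, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem{BZ}
C.~Birkar and D.-Q.~Zhang, Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem{BBP}
S.~Boucksom, A.~Broustet and G.~Pacienza, Uniruledness of stable base loci of adjoint linear systems via Mori theory, Math. Z. \textbf{275} (2013), 499--507.

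\bibitem{BDPP}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{CT}
J.-C.~Chen and H.-H.~Tseng, On rational curves relative to a divisor, arXiv:2611.05809.

\bibitem{Dr}
V.~Drinfeld, On the Grinberg--Kazhdan formal arc theorem, arXiv:math/0203263.

\bibitem{Fo}
F.~Forstneri\v{c}, Stein manifolds and holomorphic mappings, 2nd ed., Springer, 2017.

\bibitem{Fu1}
O.~Fujino, Fundamental theorems for the log minimal model program, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem{Fu2}
O.~Fujino, Cone theorem and Mori hyperbolicity, arXiv:2102.11986.

\bibitem{FH1}
O.~Fujino and K.~Hashizume, Existence of log canonical modifications and its applications, Eur. J. Math. \textbf{9} (2023).

\bibitem{FH2}
O.~Fujino and K.~Hashizume, Adjunction and inversion of adjunction, Nagoya Math. J. \textbf{249} (2023), 119--147.

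\bibitem{Iw}
M.~Iwai, An exposition of Kobayashi's canonical ampleness conjecture, arXiv:2611.35597.

\bibitem{JLR}
E.~Jovinelly, B.~Lehmann and E.~Riedl, Optimal bounds in Bend-and-Break, arXiv:2509.08065.

\bibitem{KMc}
S.~Keel and J.~McKernan, Rational curves on quasi-projective surfaces, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem{KM}
J.~Koll\'ar and S.~Mori, Birational geometry of algebraic varieties, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem{LSWZ}
Y.~Li, H.~Sun, Z.~Wang and X.~Zhou, Disc functionals and rational curves, arXiv:2611.30833.

\bibitem{LZ}
S.~S.~Y.~Lu and D.-Q.~Zhang, Positivity criteria for log canonical divisors and hyperbolicity, J. Reine Angew. Math. \textbf{726} (2017), 173--186.

\bibitem{MP}
M.~McQuillan and G.~Pacienza, Remarks about bubbles, arXiv:1211.0203.

\bibitem{MM}
Y.~Miyaoka and S.~Mori, A numerical criterion for uniruledness, Ann. of Math. \textbf{124} (1986), 65--69.

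\bibitem{O1}
OpenAI, Canonical ampleness of compact hyperbolic K\"ahler manifolds, preprint, September 2026, github.com/openai/math.

\bibitem{O2}
OpenAI, Log abundance in characteristic zero, preprint, September 2026, github.com/openai/math.

\bibitem{QT}
X.~Qin and Y.~Tian, Hyperbolicity, canonical ampleness, and compact complex spaces of general type, arXiv:2611.41453.

\bibitem{Sv}
R.~Svaldi, Hyperbolicity for log canonical pairs and the cone theorem, Selecta Math. \textbf{25} (2019), arXiv:1410.2529.

\bibitem{Ta}
S.~Takayama, On the uniruledness of stable base loci, J. Differential Geom. \textbf{78} (2008), 521--541.

\end{thebibliography}
\end{document}
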